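# Dynamic Dominating Set in Uniformly Sparse Graphs: Worst-Case Updates and Near-Optimal Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider an $n$-vertex graph whose vertex costs have aspect ratio $C$ and whose arboricity stays at most $\alpha$ under edge insertions and deletions. Bukov and Solomon recently showed how to maintain a $(1+\epsilon)(6\alpha+2)$-approximate *minimum dominating set (MDS)* in $O(\alpha\log(Cn))$ amortized time. They asked whether the bound can be made worst-case, whether the dependence on $C$ and $n$ can be reduced, and whether the ratio can approach $\alpha+1$.

We give a deterministic algorithm with **worst-case** update time $O(\alpha\log n)$. Its ratio is $(1+\epsilon)(4\alpha+2)$ for arbitrary costs. For constant $C$, and in particular in unweighted graphs, its ratio is $(1+\epsilon)(\alpha+1)$. For arbitrary costs we also maintain an $O(\alpha)$-approximation in $O(\alpha\log^{(s)}n)$ amortized time, where $\log^{(s)}$ is the logarithm iterated any fixed number $s$ of times. These results rest on a new $(1+\epsilon)f$-approximate dynamic set cover algorithm with $O(f)$ amortized or $O(f+\log\log(Cn))$ worst-case update time.

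## 1 Introduction

Let $G=(V,E)$ be an $n$-vertex graph with costs $c_v\in[1,C]$. A set $D\subseteq V$ is *dominating* if it meets every closed neighborhood $N[v]$. The MDS problem asks for the cheapest such set. It is a special case of *minimum set cover*, where the *frequency* $f$ is the largest number of sets containing one element.

**Uniformly sparse graphs.** A graph has *arboricity* at most $\alpha$ if its edges can be split into $\alpha$ forests. Planar graphs, for example, have arboricity at most 3 but unbounded degrees. Bansal and Umboh [BU17] gave a static $O(\alpha)$-approximation for MDS and showed that ratio $\alpha-1-\epsilon$ is NP-hard. Sun [Sun21] obtained ratio $\alpha+1$. Fast distributed algorithms appear in [DGI22].

**The dynamic setting.** The graph starts empty and changes one edge at a time, and its arboricity never exceeds a known bound $\alpha\le n$. For graphs of maximum degree $\Delta$, ratio $(1+\epsilon)\ln\Delta$ can be maintained in $O(\Delta\log n)$ worst-case time [SUZ24]. Bukov and Solomon [BS26] eliminated $\Delta$, obtaining ratio $(1+\epsilon)(6\alpha+2)$ in $O(\alpha\log(Cn))$ amortized time. Bosek et al. [BNPZ26] maintain an $O(\alpha^2)$-approximation of the unweighted optimum in $\alpha^{O(1)}\log n$ expected amortized time. The following questions were posed in [BS26].

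> **Question 1.1.** Can the $O(\alpha\log(Cn))$ bound hold in the worst case? Can the dependence on $C$ be removed, and the $\log n$ factor reduced? Can the ratio be brought down to $\alpha+1$?

### 1.1 Our Contribution

We answer the questions about update time for arbitrary costs. We answer the question about the ratio, up to a factor $1+\epsilon$, for constant $C$. Throughout, $\epsilon>0$ is any fixed constant.

**Theorem 1.1.** *There are deterministic algorithms with worst-case update time $O(\alpha\log n)$ that maintain*

*(a) a $(1+\epsilon)(4\alpha+2)$-approximate MDS, for arbitrary costs;*

*(b) a $(1+\epsilon)(\alpha+1)$-approximate MDS, when $C$ is bounded by a constant.*

**Theorem 1.2.** *For every fixed $s\ge1$ and arbitrary costs, an $O(\alpha)$-approximate MDS can be maintained deterministically in $O(\alpha\log^{(s)}n)$ amortized update time.*

**Theorem 1.3.** *Consider weighted set cover under element insertions and deletions, with at most $n$ elements at a time and frequency at most $f$. A $(1+\epsilon)f$-approximate cover can be maintained deterministically in $O(f)$ amortized update time, or in $O(f+\log\log(Cn))$ worst-case update time.*

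**Remarks.**

- Theorem 1.1(a) improves [BS26] in the ratio and in the dependence on $C$, and makes the bound worst-case. The leading constant 1 in part (b) is optimal unless P = NP [BU17].
- The previous deterministic bounds for Theorem 1.3 were $O(f\log f+f\log C)$ amortized [BSZ25] and $O(f\log n)$ worst-case [SUZ24].
- We use a word RAM whose words have $\Omega(\log(Cn))$ bits and can hold an update counter. Preprocessing for Theorems 1.1 and 1.2 takes $n\alpha\cdot\mathrm{polylog}(Cn)$ time.
- After every update, the cost of the solution and membership in it can be read in constant time. The solution can be listed in time linear in its size. The worst-case algorithms switch to solutions prepared in the background, so we claim no worst-case bound on recourse.
- We do not obtain the strongest combination suggested in [BS26]: worst-case time $O(\alpha)$ with ratio approaching $\alpha$ for arbitrary costs.

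### 1.2 Perspective

An orientation of small out-degree turns MDS into a set cover problem of small frequency, in which a vertex may be covered only by itself and its out-neighbors. Known tools make this reduction lossy in the worst case. With $O(1)$ flips per update, the best known out-degree is $O(\alpha\log^{(s)}n\log n)$ [MENS26]. Dynamic set cover costs another factor of $\log n$. Moreover, the out-degree enters the approximation ratio, since it bounds the number of neighbors a potential dominator does not see. We address all three losses.

### 1.3 Organization

Section 2 fixes notation and Section 3 outlines the ideas. Section 4 presents the algorithm and its approximation guarantees. Section 5 analyzes the running time, and Section 6 lists open problems.

## 2 Preliminaries and Previous Approaches

### 2.1 The primal-dual framework

Write $\tau_v=\min_{u\in N[v]}c_u$. A *packing* is a vector $z\ge0$ with $\sum_{v\in N[u]}z_v\le c_u$ for all $u$. Summing these constraints over an optimal solution gives $\sum_v z_v\le \mathrm{OPT}$. The same holds for set cover. Rooting the trees of $\alpha$ forests shows that $G$ has an *$\alpha$-orientation*, one with all out-degrees at most $\alpha$.

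Assume that $1/\epsilon\ge16$ is a power of two. We prove ratios with a factor $1+O(\epsilon)$, whose hidden constant is absolute, and rescale $\epsilon$ at the end. Other hidden constants may depend on $\epsilon$.

An integer $i=q/\epsilon+r$, with $q\in\mathbb Z$ and $0\le r<1/\epsilon$, is a *level* of weight $w_i=2^q(1+r\epsilon)$. Unlike in [BS26], higher levels are heavier. With $g=\epsilon^{-1}\log_2\epsilon^{-1}$,
$$w_{i+1}\le(1+\epsilon)w_i,\qquad w_{i+1/\epsilon}=2w_i,\qquad w_{i+g}=w_i/\epsilon .$$
Only weights in $[\epsilon^2/(4n),C]$ are used, so there are $L=O(\log(Cn))$ levels. A set of levels fits in $O(1)$ words. Its successor and predecessor queries, and rounding a number to a level, take constant time using most-significant-bit operations.

We round every cost down to some $w_i$, losing a factor $1+\epsilon$. Costs are then multiples of $\epsilon$. By bucketing $N[v]$ by cost, we maintain a cheapest vertex of $N[v]$ in constant time per update.

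### 2.2 Tools from previous work

**Lemma 2.1** ([MENS26, Theorem 1.1(a) and Corollary 1.1(a)], building on [BF99, HW26]). *For every fixed $s$, an $O(\alpha)$-orientation can be maintained deterministically with $O(\log^{(s)}n)$ amortized flips and $O(\alpha+\log^{(s)}n)$ amortized time per update.*

**Lemma 2.2** ([PT14]). *On a word RAM with word length $w$, a set of $w^{O(1)}$ integers supports insertion, deletion and rank queries in deterministic constant time.*

Lemma 2.1 is used only for Theorem 1.2.

## 3 Technical Overview

**Placing an element once.** As in [BHN19, BHNW21, BSZ25], we tolerate errors until they are numerous at the levels above some $k$, and then rerun water-filling on those levels. In these works a new element may remain *passive* through many rebuilds, each costing $f$. We instead give a new element the largest weight that would fit if all heavier elements were truncated to that weight. This resembles the advertised rate in max-min fair flow control [CCJ95]. The new element may overload a set, but the truncated weights are a feasible start for any later rebuild. One rebuild therefore settles it.

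**Asymmetric lists.** Each vertex reports to $O(\alpha\log n)$ neighbors, while each potential dominator misses only $(1+\epsilon)\alpha$ of its neighbors. The first bound governs the time and the second governs the ratio. The missed neighbors play the role of the forgotten neighbors of [BS26]. Their effect is limited by capping weights, as in [DGI22]. We adapt the greedy queue algorithm of Berglin and Brodal [BB20] so that each update changes only $O(1)$ lists.

**A stack of copies.** Rebuilding in the background is standard, and was used for set cover in [BHNW21, SUZ24] with logarithmically many processes running at once. We run only one at a time. Before a long rebuild, the structure creates a temporary copy of itself to serve updates, and that copy may do the same for much shorter rebuilds. The copies form a stack, which allows us to duplicate a memory in constant time.

**Ratio $\alpha+1$.** With very small caps, the sets chosen by the covering structure cost about $\alpha+1$ times its packing. The vertices that reach the cap are then handled by a static primal-dual procedure modeled on Sun's [Sun21]. Its output is patched between recomputations, in the manner of [GP13].

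## 4 Our Dynamic Algorithm

**Listings.** A *$(d,\kappa)$-listing* stores each ordered pair $(v,u)$ of adjacent vertices in exactly one of two ways. Either $u$ is in the list $K(v)$, or $v$ is in the list $H(u)$ of vertices *hidden* from $u$. We require $|K(v)|<d$ and $|H(u)|\le\kappa$. The following lemma is proved in Section 5.3.

**Lemma 4.1.** *An $(O(\alpha\log n),\lfloor(1+\epsilon)\alpha\rfloor)$-listing can be maintained deterministically with $O(1)$ list changes and $O(\alpha+\log n)$ time per update, in the worst case.*

**The covering structure.** This structure has a fixed family of sets $u$ with costs $c_u$. An element $e$ arrives with a nonempty list of at most $d$ sets containing it and a *cap* $\beta(e)$, which is a level or $\infty$. It is *live* until it is deleted. Every insertion creates a new element. We write $e\in u$, and call $e$ a *member* of $u$, only while $e$ is live. The state has three parts.

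- Each live element has a level $\ell(e)\le\beta(e)$ and weight $x_e=w_{\ell(e)}$. It is either *fresh* or *settled*. It is *capped* if $\ell(e)=\beta(e)$.
- Each set is either *open* or *closed at a level* $\lambda(u)$. Let $T$ be the family of closed sets.
- There is a collection of *tokens*. A token at level $i$ has weight $w_i$. In the analysis, some tokens are owned by elements.

Let $X$ be the total weight of the live elements and $\Theta$ that of the tokens. Let $N_k$ and $E_k$ count the live elements and the tokens, respectively, at levels at least $k$. Then
$$X=\sum_{k\in\mathbb Z}(w_k-w_{k-1})N_k,\qquad \Theta=\sum_{k\in\mathbb Z}(w_k-w_{k-1})E_k. \tag{1}$$

The operations are Insert, Delete, Mark and Rebuild. If $u$ is closed, $\mathsf{Mark}(u)$ creates a token at level $\lambda(u)$; otherwise it does nothing. This token will persist for as long as $u$ remains closed.

**From graphs to sets.** Each vertex $u$ is a set of cost $c_u$. Each vertex $v$ has one live element, contained in the sets $K(v)\cup\{v\}$. Its cap is the highest level of weight at most $\tau_v/\alpha$.

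After an edge update we first update the listing. Call a vertex *affected* if it is an endpoint of the edge or its list $K$ changed. We then execute the following *batch*.

1. Delete the elements of all affected vertices.
2. If the update was an edge deletion, mark both endpoints.
3. Insert new elements for all affected vertices.

Rebuilds take place only between batches. The output $D$ consists of $T$ and a cheapest vertex of $N[v]$ for each $v$ whose element is capped. For set cover there are no caps or marks, a batch is a single operation, and the output is $T$.

### 4.1 Invariants

The first four invariants hold after every operation.

**Invariant 4.1 (Capacity).** For every set $u$ and level $k$,
$$\sum_{\substack{e\in u\text{ settled}\\ \ell(e)<k}}x_e+w_k\,\bigl|\{e\in u:\ell(e)\ge k\}\bigr|\le c_u .$$
Every fresh live element owns a token at its own level.

Taking $k$ large shows that the settled members of $u$ weigh at most $c_u$. The settled elements weigh at least $X-\Theta$ in total.

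**Invariant 4.2 (Cover).** Every live uncapped element $e$ belongs to a closed set $u$ with $\lambda(u)\le\ell(e)$.

**Invariant 4.3 (Support).** Every closed set $u$ has a family of *supporters*, all of which were its members when it was last closed. They have *shares* $\mathrm{sh}_u(e)\le w_{\lambda(u)}$ summing to at least $(1-2\epsilon)c_u$. Moreover:

- a live supporter satisfies $x_e\ge \mathrm{sh}_u(e)$ and $\ell(e)\le\lambda(u)+g$;
- a deleted supporter owns a token of level at most $\lambda(u)$ and weight at least $\epsilon\cdot\mathrm{sh}_u(e)$.

**Invariant 4.4 (Witness).** Every closed set $u$ has a *witness*, and distinct sets have distinct witnesses. The witness is either a live uncapped element at level $\lambda(u)$, or a deleted element that owns a token at that level.

Supporters and witnesses exist only in the analysis. The last invariant is enforced by the rebuilding policies of Section 5.

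**Invariant 4.5 (Few tokens).** $\Theta\le\epsilon^2X$.

### 4.2 Approximation guarantee

In this subsection we assume all five invariants.

**Lemma 4.2.** *For set cover, $T$ is a $(1+O(\epsilon))f$-approximate cover.*

*Proof.* It is a cover by Invariant 4.2. An element supports at most $f$ sets, so $(1-2\epsilon)c(T)\le f(X+\Theta/\epsilon)\le(1+\epsilon)fX$. By Invariant 4.1, $\mathrm{OPT}\ge X-\Theta\ge(1-\epsilon^2)X$. ∎

For MDS, fix an $\alpha$-orientation of the current graph. Consider a set $u$ and an element, live or deleted, of a vertex $v$. The element is *inner* for $u$ if $v=u$ or there is an edge $v\to u$. It is *outer* if there is an edge $u\to v$, and *lost* otherwise.

**Lemma 4.3.** *Every element is inner for at most $\alpha+1$ sets. Every set has at most $\alpha$ outer members, and every closed set has at most $\alpha$ outer supporters. The shares of lost supporters sum to at most $\Theta$ over all closed sets.*

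*Proof.* The supporters of $u$ were live simultaneously, so they belong to distinct vertices. The first two claims now follow from the out-degree bound.

Suppose that an element of $v$ is a lost supporter of $u$. The edge $uv$ was deleted after this element was inserted. In the batch of that deletion, $\mathsf{Mark}(u)$ was called when the element was no longer live, and hence after $u$ was last closed. The resulting token has weight $w_{\lambda(u)}$ and still exists. Different pairs $(v,u)$ give different tokens. ∎

**Lemma 4.4.** *With a $(d,\kappa)$-listing, $D$ is a dominating set of cost at most $(1+O(\epsilon))(2\alpha+1)(1+\kappa/\alpha)\,\mathrm{OPT}$.*

*Proof.* Domination follows from Invariant 4.2. Let $X_{\rm cap}$ be the weight of the capped elements. Their cheapest neighbors cost at most $(1+\epsilon)\alpha X_{\rm cap}$.

Invariant 4.4 gives $\sum_{u\in T}w_{\lambda(u)}\le X-X_{\rm cap}+\Theta$. Adding the inner, outer and lost shares, we get
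$$(1-2\epsilon)c(T)\le(\alpha+1)(X+\Theta/\epsilon)+\alpha(X-X_{\rm cap}+\Theta)+\Theta .$$
Hence $c(D)\le(1+O(\epsilon))(2\alpha+1)X$.

The element of a vertex hidden from $u$ weighs at most $c_u/\alpha$. The settled weights therefore become a packing after division by $1+\kappa/\alpha$. Thus $(1-\epsilon^2)X\le(1+\kappa/\alpha)\mathrm{OPT}$. ∎

### 4.3 Algorithm description

Initially we insert the elements of the empty graph and rebuild at the lowest level, which removes all tokens.

#### 4.3.1 Insertion

The *threshold* of a set $u$ is
$$t(u)=\max\Bigl\{i:\ w_i+\sum_{e\in u}\min(x_e,w_i)\le c_u\Bigr\}.$$

$\mathsf{Insert}(e)$ uses the thresholds from before the insertion.

1. Let $i$ be the minimum of $\beta(e)$ and the thresholds of the sets containing $e$.
2. Add $e$ as a fresh element at level $i$, and give it a token at level $i$.
3. If $i<\beta(e)$, take a set $u$ containing $e$ whose threshold was $i$. If $u$ is open or $\lambda(u)>i$, close $u$ at level $i$ with witness $e$.

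Consider Invariant 4.1 for a set containing $e$. For $k>i$ its left side is unchanged, since $e$ is fresh. For $k\le i$ the left side is at most the sum of $\min(x_{e'},w_i)$ over all members, including $e$. This is at most the cost of the set, by the choice of $i$. Invariants 4.2 and 4.4 are immediate.

It remains to provide supporters when $u$ is closed in step 3. Level $i+1$ violated the threshold inequality, so after the insertion
$$\sum_{e'\in u}\min(x_{e'},w_i)>c_u/(1+\epsilon).$$
By Invariant 4.1, at most $c_u/w_{i+g}$ members lie above level $i+g$. They contribute at most $\epsilon c_u$ to this sum. The other members, with shares $\min(x_{e'},w_i)$, satisfy Invariant 4.3.

#### 4.3.2 Deletion

$\mathsf{Delete}(e)$ removes $e$ and gives it two tokens, at levels $\ell(e)$ and $\ell(e)-g$. The first preserves Invariant 4.4. The second has weight $\epsilon x_e$, and its level is at most $\lambda(u)$ for every set $u$ that $e$ supports. It therefore preserves Invariant 4.3. Invariants 4.1 and 4.2 continue to hold.

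### 4.4 Rebuilding

$\mathsf{Rebuild}(k)$ acts on the live elements at levels at least $k$.

1. Remove all tokens at levels at least $k$. Open all closed sets with $\lambda(u)\ge k$.
2. Move these elements to level $k$ and declare them settled. *Freeze* those that belong to a set that is still closed. The others are *rising*.
3. For $i=k,k+1,\dots$, as long as there are rising elements:
   - Freeze every rising element with $\beta(e)=i$.
   - While some set $u$ has a rising member and its members would weigh more than $c_u$ if the rising ones moved to level $i+1$, close $u$ at level $i$. Take a rising member as its witness, and freeze all its rising members.
   - Move the remaining rising elements to level $i+1$.

Step 1 removes a token created by $\mathsf{Mark}(u)$ only if it leaves $u$ open, or $u$ has been opened since the mark. This is the persistence promised earlier.

**Lemma 4.5.** *$\mathsf{Rebuild}(k)$ preserves Invariants 4.1–4.4.*

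*Proof.* The left side of Invariant 4.1 is unchanged at levels up to $k$. Its instance at level $k$ shows that after step 2 the settled members of every set $u$ weigh at most $c_u$. Step 3 raises a member of $u$ only if the total weight of the members of $u$ stays at most $c_u$. So the bound on settled weight persists. All elements at levels at least $k$ are now settled, and the invariant follows for levels above $k$. The remaining fresh elements lie below $k$ and keep their tokens.

An uncapped element below level $k$ relies on a set closed below $k$, which stays closed. Every other element is frozen either at its cap or by a set closed at or below its level. This gives Invariant 4.2.

Suppose $u$ stays closed in step 1, so $\lambda(u)<k$. Its witness and the relevant tokens of its deleted supporters are untouched. A live supporter at level at least $k$ is frozen at level $k$. Its level does not increase, and its weight still exceeds its share.

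Finally, suppose $u$ is closed at level $i$ in step 3. Its members are all at levels at most $i$, weigh more than $c_u/(1+\epsilon)$ in total, and move no further. We take them as supporters, with their weights as shares. The witness is uncapped and is frozen at once, so no other set uses it. ∎

### 4.5 Bounded aspect ratio

In this subsection $C$ is constant and $\kappa=\lfloor(1+\epsilon)\alpha\rfloor$. Let $B$ be the highest level with $w_B\le\epsilon/\alpha$, and put $b=w_B>\epsilon/(2\alpha)$. We make three changes.

- Every element has cap $B$, and every Insert creates an extra token at level $B$.
- Every Rebuild ends with the procedure Finish below, which computes a vertex set $D'$.
- The output consists of $T$, $D'$, and all vertices whose element was inserted after the last Finish.

Invariants 4.1–4.4 and Lemma 4.3 are unaffected. We measure the size of a rebuild by
$$N'_k=N_k+\frac1b\sum_{e\text{ live},\ \ell(e)<k}x_e .$$
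This quantity is nonincreasing in $k$, and $N'_B=X/b$.

**The procedure Finish.** Let $R$ be the set of vertices with capped elements. Let $\sigma(u)$ be the weight of the settled members of $u$. Let $Q$ consist of the sets $u$ that have $\sigma(u)>\epsilon c_u$ or more than $\epsilon\alpha$ capped members. For $u\in Q$ we read $H(u)$, and thereby learn all of $N[u]\cap R$.

Start with $y_v=0$ for all $v$. There are two kinds of *candidates* for covering $R$:

- for $u\in Q$, the set $N[u]\cap R$, which is *tight* when $\sigma(u)+y(N[u]\cap R)\ge c_u$;
- for $v\in R$, the singleton $\{v\}$, which is *tight* when $y_v=\tau_v/(\alpha+1)$.

Repeat the following until $R$ is covered. While some tight candidate contains an uncovered vertex, select it. Then raise $y_v$ by $\epsilon^2/(\alpha+1)$ for every uncovered $v\in R$. Since $\tau_v$ is a multiple of $\epsilon^2$, we always have $y_v\le\tau_v/(\alpha+1)$, and there are at most $C/\epsilon^2$ raises.

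Next, scan the selected candidates in reverse order, and drop each one whose removal leaves $R$ covered. Let $P\subseteq Q$ and $S\subseteq R$ index the survivors of the two kinds. The set $D'$ consists of $P$ and a cheapest vertex of $N[v]$ for each $v\in S$.

**Lemma 4.6.** *Suppose $\Theta\le\epsilon^2X$ when Finish runs. Let $z_v$ be $y_v$, plus the weight of the element of $v$ if it is settled. Then $z/(1+6\epsilon)$ is a packing, and*
$$c(T\cup D')\le(1+O(\epsilon))(\alpha+1)\sum_vz_v.$$

*Proof.* Let $u\in Q$. By Invariant 4.1, $\sigma(u)\le c_u$ and $|N[u]\cap R|\le c_u/b+\kappa\le4\alpha c_u/\epsilon$. One raise therefore adds at most $4\epsilon c_u$ to $y(N[u]\cap R)$, and nothing is added once $u$ is tight. So $\sigma(u)+y(N[u]\cap R)\le(1+4\epsilon)c_u$. For $u\notin Q$ the same expression is at most
$$\epsilon c_u+\frac{(\epsilon\alpha+\kappa)c_u}{\alpha+1}\le(1+3\epsilon)c_u.$$
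In both cases the elements of hidden vertices add at most $\kappa b\le2\epsilon c_u$. This proves the first claim.

Now consider one raise, and let $U$ be the set of vertices raised. Every survivor meeting $U$ was selected after this raise. When it was examined in the reverse scan, all earlier selections were still present. Hence it has a *private* vertex in $U$, one that lies in no other survivor.

Suppose $p$ survivors from $P$ meet $U$. We count the pairs $(u,v)$ with $u\in P$ and $v\in N[u]\cap U$. At most $\alpha p$ pairs have $u\to v$. Among the other pairs, each of the $p$ private vertices occurs at most once. Vertices of $S$ do not occur, being private to their singletons. Any other vertex occurs at most $\alpha+1$ times. The total is at most $(\alpha+1)|U\setminus S|$. Summing over all raises gives
$$\sum_{u\in P}y(N[u]\cap R)\le(\alpha+1)\,y(R)-\sum_{v\in S}\tau_v. \tag{2}$$

Bound the cost of each $u\in T$ by its shares, and that of each $u\in P\setminus T$ by $\sigma(u)+y(N[u]\cap R)$. Outer elements contribute at most $\alpha b\le\epsilon c_u$ to the shares of $u$ or to $\sigma(u)$. Lemma 4.3 and (2) now give
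$$(1-3\epsilon)c(T\cup P)+\sum_{v\in S}\tau_v\le(\alpha+1)\bigl(X+\Theta/\epsilon+y(R)\bigr)+\Theta .$$
Since $\sum_vz_v\ge X-\Theta+y(R)$, the second claim follows. ∎

**Lemma 4.7.** *Let $\delta=\epsilon^2/(8C)$. Whenever $E_k\le2\delta N'_k$ for all $k$, the output is a $(1+O(\epsilon))(\alpha+1)$-approximate MDS.*

*Proof.* A vertex whose element was inserted after the last Finish dominates itself. Any other vertex has the same element and neighborhood as it had then, so it is dominated by $T$ or $D'$.

No token lies above level $B$, and $N'_k\le N_k+X/b$. So (1) gives $\Theta\le4\delta X$. Let $X_0$ and $\Theta_0$ be the values at the last Finish, and let $q$ count the Inserts since then. No token has been removed in the meantime, so $\Theta_0\le\Theta$ and $q\le E_B\le2\delta X/b$.

Replacing an element changes $X$ by at most $b$. Hence $|X-X_0|\le2\delta X$, and $X\le2X_0$. It follows that
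$$\Theta_0\le\epsilon^2X_0\qquad\text{and}\qquad q\le\epsilon\alpha X_0/C.$$
Thus Lemma 4.6 applies to the last Finish, and its vector satisfies $\sum_v z_v\ge(1-\epsilon^2)X_0$.

Each later Insert added at most two vertices to the output, at total cost at most $2Cq\le2\epsilon\alpha X_0$. Set $z_v=0$ for the at most $q$ vertices whose elements were replaced. These include the endpoints of all new edges, so $z/(1+6\epsilon)$ is now a packing in the current graph. Since $z_v\le2C/\alpha$, the sum $\sum_v z_v$ has dropped by at most $2\epsilon X_0$. Both changes affect the ratio by a factor $1+O(\epsilon)$. ∎

## 5 Runtime Analysis

### 5.1 Insertion, deletion and rebuild

For each level we store its elements, its closed sets and its number of tokens. Bit masks record the nonempty levels. The output is a linked list with reference counts and a running total cost.

**Lemma 5.1.** *Insert, Delete and Mark take $O(d)$ time. $\mathsf{Rebuild}(k)$ takes $O(d(N_k+E_k+1))$ time. In the variant of Section 4.5, the same holds with $N'_k$ in place of $N_k$.*

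*Proof.* Each set $u$ stores its number of members at every level. It also stores $t(u)$, the weight of its members below $t(u)$, and the number of its other members. With these values, moving the threshold by one level takes constant time.

Adding a member of any weight cannot raise $t(u)$. It lowers $t(u)$ by at most $1/\epsilon$ levels, because $2w_{i-1/\epsilon}=w_i$. Removing a member is the reverse operation. So inserting or deleting an element, or changing its level, takes $O(d)$ time.

A rebuild opens at most $N_k+E_k$ sets, by Invariant 4.4. We implement step 3 with a bucket queue, as in [BHN19]. The key of a rising element is its cap. Consider a set with $m>0$ rising members whose other members weigh $W$. Its key is the largest $i$ with $W+mw_i\le c_u$, or the current level if that level already violates this inequality. We jump from one smallest key to the next. Freezing an element writes its final level and updates at most $d$ keys, each in constant time.

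For Finish, we maintain $\sigma(u)$ and the list of sets with $\sigma(u)>\epsilon c_u$ within the same time bounds. After the rebuild, $|R|\le X/b\le N'_k$, and
$$|Q|\le dX/\epsilon+d|R|/(\epsilon\alpha).$$
All candidates can thus be constructed in $O(d|R|+\kappa|Q|)=O(dN'_k)$ time. Each of the $O(1)$ raises, and the reverse scan, is linear in their total size. The previous $D'$ had at most as many vertices as the previous $R$. Discarding it, along with the vertices added since the last Finish, takes $O(N'_k+E_k)$ time. ∎

### 5.2 Amortized update time

After each batch, while $\Theta>\epsilon^2X$, rebuild at the highest level $k$ with $E_k>\epsilon^2N_k$. Such a level exists by (1). Scanning the nonempty levels from the top finds it in $O(N_k+E_k)$ time.

The rebuild costs $O(dE_k)$, removes $E_k$ tokens and creates none. Every other operation creates $O(1)$ tokens, so it has amortized cost $O(d)$. With Lemma 4.2, this proves the amortized part of Theorem 1.3.

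*Proof of Theorem 1.2.* Maintain the orientation of Lemma 2.1, and let both $K(v)$ and $H(v)$ be the out-neighborhood of $v$. This is an $(O(\alpha),O(\alpha))$-listing. A batch has $O(\log^{(s)}n)$ operations in the amortized sense, each of amortized cost $O(\alpha)$. Lemma 4.4 gives ratio $O(\alpha)$. ∎

### 5.3 Maintaining the listing

We now prove Lemma 4.1. Put $\kappa=\lfloor(1+\epsilon)\alpha\rfloor$ and $p=\kappa+1-\alpha$. Then $p>\epsilon\alpha$ and $\kappa+1\le2p/\epsilon$. Also put
$$\Pi=\alpha\lceil2\log_2n+2\rceil,\qquad d_0=32\Pi/\epsilon.$$

All lists are queues. A new pair $(v,u)$ is stored by appending $u$ to $K(v)$. A deleted pair is removed from wherever it is stored. To *evict* $z$ from $H(u)$ is to remove it and append $u$ to $K(z)$. Call $H(u)$ *full* if it has $\kappa$ entries. The *score* of $u$ is $\min_{z\in H(u)}|K(z)|$ if $H(u)$ is full, and $-1$ otherwise.

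After each edge update we attempt $\mu$ *moves*, for a constant $\mu$ chosen below.

1. Take a vertex $v$ with a longest list $K(v)$. If $|K(v)|<d_0$, do nothing.
2. Remove the first two entries of $K(v)$. Name them $u,u'$ so that the score of $u$ is at most that of $u'$.
3. If $H(u)$ is full, evict a vertex attaining its score. If $H(u')$ is full, evict its oldest entry; we call this a *FIFO eviction*.
4. *Hide* $v$ at $u$ and at $u'$, by appending it to $H(u)$ and $H(u')$.

The bound $|H(u)|\le\kappa$ always holds. A move makes $O(1)$ changes. It takes $O(\alpha)$ time if the vertices are bucketed by list length. A search tree locates deleted edges in $O(\log n)$ time. It remains to bound $|K(v)|$.

An *event* is an edge update or an executed move. Each event appends at most two entries to the lists $K$. Fix a moment at which the maximum length is $M\ge d_0$. For an integer $\theta\in[d_0,M]$, consider the last event that raised the maximum from below $\theta$ to at least $\theta$. The *window* $W_\theta$ consists of the subsequent events, up to the fixed moment. All lengths are at most $\theta+1$ when it starts, and the maximum is at least $\theta$ throughout.

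**Lemma 5.2.** *Suppose a prefix of $W_\theta$ has $m\le n^2$ updates and $F$ moves. Let $U$ be the set of vertices $v$ with $|K(v)|\ge\theta-2$ at some moment of the prefix. Then $F\le c_0(\alpha|U|+m)$, where $c_0\ge1$ depends only on $\epsilon$.*

*Proof.* **Light moves.** Call a move *light* if the smaller score is below $\theta-2$, and *heavy* otherwise. The potential $\sum_v\max(0,|K(v)|-\theta+2)$ starts at no more than $3|U|$. An update raises it by at most 2. No move raises it, and a light move lowers it by at least 1. So there are at most $3|U|+2m$ light moves.

A heavy move performs a FIFO eviction at a vertex $u'$ with at least $\kappa+1$ neighbors in $U$. Let $Z$ be the set of these vertices. Let $I$ be the set of pairs in $U\times Z$ that are adjacent at some moment of the prefix. Orienting the initial graph gives
$$(\kappa+1)|Z|\le|I|\le\alpha(|U|+|Z|)+2m .$$
Thus $p|Z|\le\alpha|U|+2m$. Both $(\kappa+1)|Z|$ and $|I|$ are therefore $O(\alpha|U|+m)$.

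**A reference listing.** The following dyadic construction is in the spirit of Kowalik's offline orientation [Kow07]. Let $G_0,\dots,G_m$ be the graphs of the prefix, and fix an $\alpha$-orientation of each. Put $q=\lfloor p/2\rfloor$.

For each vertex $u$, divide the indices $0,\dots,m$ into *epochs*, starting a new one at every $(q+1)$-st update incident to $u$. There are at most $4m/p$ epoch changes over all vertices. The *anchor* of an epoch is its index divisible by the largest power of two, or 0 if it contains 0. At a given moment, call $(v,u)$ *preferred* if the anchor graph of the current epoch of $u$ has the edge $v\to u$. Two facts hold at every moment.

(i) At most $\alpha+q$ current neighbors $v$ of $u$ have $(v,u)$ not preferred. Indeed, each is either an out-neighbor of $u$ in the anchor graph or not adjacent to $u$ in it.

(ii) Each $v$ has at most $\Pi$ preferred pairs $(v,u)$. Indeed, an epoch whose anchor is an odd multiple of $2^j$ lies strictly between consecutive multiples of $2^{j+1}$. So the current index and $j$ determine the anchor. Counting 0 as well, the current epochs have at most $2\log_2n+2$ distinct anchors.

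Call a hide of $v$ at $u$ *bad* if $u\in Z$ and $(v,u)$ is preferred at that moment. Let $Y$ be the number of bad hides.

**Heavy moves force bad hides.** Within each epoch of each $u\in Z$, split the FIFO evictions at $u$ into consecutive runs of $\kappa+1$. At most $\kappa(|Z|+4m/p)=O(\alpha|U|+m)$ evictions are left over.

After the first $\kappa$ evictions of a run, no entry of $H(u)$ predates the run. At its last move, the entries of $H(u)$ and the moving vertex are thus $\kappa+1$ distinct neighbors of $u$, all hidden during the run. By (i), at least $p-q\ge p/2$ of these hides are bad. The number of heavy moves is therefore at most
$$4Y/\epsilon+O(\alpha|U|+m). \tag{3}$$

**Bad hides are rare.** Split the hides of each $v\in U$ into consecutive blocks of $d_0/2$, the last possibly incomplete. Each block consists of whole moves, and $K(v)$ has at least $d_0$ entries when it starts. The blocks during which at least $d_0/2$ edges at $v$ are deleted contain at most $2m$ hides in total.

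In any other block, every hide uses an entry that was already in $K(v)$ when the block started. In particular, its pairs are distinct. The incomplete blocks of this kind therefore contain at most $|I|$ bad hides.

There are at most $4F/d_0$ complete blocks. By (ii), each has at most $\Pi$ pairs that were preferred at its start. Any other bad hide in it uses an adjacent pair that became preferred at an epoch change during the block. By (i), one epoch change does this to at most $\alpha+q$ pairs, for a total of $O(m)$. Hence
$$Y\le4F\Pi/d_0+O(\alpha|U|+m)=\epsilon F/8+O(\alpha|U|+m).$$
Substituting in (3) and adding the light moves gives $F\le F/2+O(\alpha|U|+m)$. ∎

*Proof of Lemma 4.1.* Choose $\mu=\lceil8c_0\rceil$. Every attempted move inside a window is executed, so $F\ge\mu(m-1)$. For $m=n^2$ and $n\ge2$, this contradicts Lemma 5.2. The lemma therefore applies to every entire window.

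Let $U_\theta$ be the set $U$ for $W_\theta$, and let $\Gamma_\theta$ be the number of events in $W_\theta$ plus one. From Lemma 5.2, $m\le F/\mu+1$ and $|U_\theta|\ge1$, we get
$$1\le\Gamma_\theta\le6c_0\alpha|U_\theta|\le6c_0\alpha n.$$

Put $J=\lceil24c_0\alpha\rceil+3$, and suppose $\theta-J\ge d_0$. The window $W_{\theta-J}$ contains $W_\theta$, and every vertex of $U_\theta$ gains at least $J-3$ entries during it. Thus
$$2\Gamma_{\theta-J}\ge24c_0\alpha|U_\theta|\ge4\Gamma_\theta.$$
So $\Gamma_\theta$ at least doubles whenever $\theta$ drops by $J$. It follows that $M\le d_0+O(J\log n)=O(\alpha\log n)$. ∎

### 5.4 Worst-case scheduling

From now on an *update* is a batch of $O(1)$ operations, together with its list changes. Let $\delta=\epsilon^2/2$. For the variant of Section 4.5, let $\delta=\epsilon^2/(8C)$ instead, and write $N_k$ for $N'_k$. A *step* is $O(d+\log\min\{L,n\})$ time. There is a constant $a\ge1$ for which the following hold.

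- $N_k$ is nonincreasing in $k$ and is at most $n$.
- An update takes $O(1)$ steps, creates at most $a$ tokens, and changes each $N_k$ by at most $a$.
- $\mathsf{Rebuild}(k)$ takes $O(N_k+E_k+1)$ steps. It removes exactly the tokens at levels at least $k$, creates none, and leaves $N_i$ unchanged for $i\le k$.

Level $k$ is *due* if $E_k>\delta N_k$. In that case, the first level at or above $k$ that holds a token is also due. A state is *$j$-clean* if no level with $N_k<2^j$ is due.

$\mathsf{Clean}(j)$ rebuilds at the lowest due level that holds a token and has $N_k<2^j$, if there is one. The result is $j$-clean: no tokens remain at or above that level, and no lower level becomes due.

Both $N_k$ and $E_k-\delta N_k$ are suffix sums over levels, up to a term independent of $k$. We keep a balanced tree on the nonempty levels, storing sums and maximum suffix sums. It finds the level required by Clean, or the highest due level, in one step.

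**Lemma 5.3.** *Suppose a state arises from a $j$-clean state by $A\le2^{j-1}/a$ updates and any rebuilds. Then every level with $N_k<2^{j-1}$ satisfies $E_k\le\delta N_k+2aA$.*

*Proof.* If there was a rebuild at a level at most $k$, then $E_k\le aA$. Otherwise $N_k$ has changed by at most $aA$, so $k$ was not due in the clean state. Then $E_k\le\delta(N_k+aA)+aA$. ∎

**Lemma 5.4.** *A nonempty stack of $O(\log n)$ random-access memories can support the following operations in constant worst-case time: push a duplicate of the top memory, pop the top memory, and read or write in any memory. The space overhead is a factor $O(\log n)$.*

*Proof.* Keep the creation times of the current stack positions in the structure of Lemma 2.2. Each address stores an array indexed by positions, a bit mask of *breakpoints* that includes the bottom position, and the time of its last access. Just after an access, its value in memory $i$ is the array entry at the last breakpoint at or below $i$.

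At the next access, a rank query finds the number $r$ of current positions that existed at the previous access. Every higher position was created later, and has inherited the value of this address from position $r$. We therefore clear all breakpoints above $r$.

A read now takes one mask query. To write at position $i$, first make $i+1$ a breakpoint holding its present value, if that position exists. Then make $i$ a breakpoint holding the new value. Push and pop change only the set of creation times. ∎

**The scheduler.** Put $\eta=\delta/(2^{12}a)$, and let $r_0$ be the least integer with $\eta2^{r_0}\ge4$. We keep a stack of copies of the covering structure, and a shared log of recent updates. The top copy, called the *foreground*, is up to date and provides the output. Every other copy is executing a *job*.

A job of *rank* $r$ consists of *phases* of ranks $r,r-1,\dots,r_0$. In the phase of rank $i$, the copy applies the updates it was missing when the phase began, and then runs $\mathsf{Clean}(i)$. Each phase begins as soon as the previous one ends. The phase of rank $r_0$ is executed at once. The foreground is then popped, and the copy that finished its job becomes the foreground.

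When an update arrives, the foreground applies it and runs $\mathsf{Clean}(r_0)$. We then execute $\rho$ *turns*, for a large constant $\rho$. A turn does the following.

1. If the foreground has a due level, take the highest one, $k$. Define $r$ by $2^{r-1}\le N_k<2^r$. Here $r>r_0$, since the foreground is $r_0$-clean.
2. If $k$ exists, and either there is no job or the topmost job is in a phase of rank at least $r+8$, push a duplicate. The old foreground starts a job of rank $r$.
3. Otherwise, advance the topmost job, if there is one, by one step.

Ranks decrease up the stack, so its height is $O(\log n)$. The state of every copy is the result of a sequence of updates and rebuilds, which we call its *history*. Hence Invariants 4.1–4.4 hold in the foreground.

**Lemma 5.5.** *For a sufficiently large constant $\rho$:*

*(i) at most $\eta2^r$ updates arrive during a phase of rank $r$;*

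*(ii) before and after every turn, the foreground satisfies $E_k\le2\delta N_k$ for all $k$.*

*Proof.* We use induction on time. When an update arrives, we prove (i) for the ongoing phases from the top of the stack downward, and then prove (ii). By (i), at most $2\eta2^r$ updates arrive during a job of rank $r$.

**A bound for small jobs.** Consider a period that begins with some copy in the foreground, satisfying (ii). Suppose that during the period this copy is not popped and starts only jobs of rank at most $j$. Suppose also that $q\le2^j/a$ updates arrive. Call an update *busy* if it arrives during one of these jobs, or if one of its turns starts one. We claim that
$$\#\{\text{busy updates}\}\le27\eta2^j+q/2. \tag{4}$$

We may assume $j>r_0$, since otherwise there are no such jobs. The copy rebuilds only at levels with $N_k<2^j$. The levels that start with $N_k\ge2^{j+1}$ therefore keep $N_k\ge2^j$, and all rebuilds occur above them. By (ii), the other levels initially hold at most $4\delta2^j$ tokens. At most $aq$ tokens are added.

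The first phase of a job of rank $r$ removes more than $\delta2^{r-1}$ tokens. Allowing for one unfinished job, the ranks of the jobs satisfy
$$\sum2^r\le9\cdot2^j+2aq/\delta.$$
Each job accounts for at most $2\eta2^r+1\le3\eta2^r$ busy updates, and (4) follows.

**Proof of (i).** A phase of rank $r$ needs $O(2^r)$ steps. For the first phase of a job, this follows from (ii) at the time of the push. A later phase starts from an $(r+1)$-clean state and applies at most $\eta2^{r+1}$ updates, so Lemma 5.3 bounds the cost of its rebuild.

No update arrives during a phase of rank $r_0$, so let $r>r_0$. Let $q$ count the updates that have arrived during the phase. By induction, $q\le\eta2^r+1\le2^{r-8}/a$. Apply (4), with $j=r-8$, to the copy directly above this job. Every update that is neither busy nor the latest gives all its $\rho$ turns to the phase. Hence
$$q\le1+O(2^r/\rho)+27\eta2^{r-8}+q/2 .$$
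Since $\eta2^r\ge8$, this gives $q\le\eta2^r$ when $\rho$ is large enough.

**Proof of (ii).** Fix $j>r_0$, and call a job *large* if its rank exceeds $j$. A *checkpoint* is one of the following moments:

- the start of the algorithm;
- the end of a turn that began with a $j$-clean foreground and only large jobs on the stack;
- the end of a turn that completed a large job.

At a checkpoint, all jobs on the stack are large. Moreover, the history of the foreground contains a $j$-clean state at most $2\eta2^j$ updates ago. When a large job has just been completed, this is the state at the end of its phase of rank $j$.

A turn that starts a large job also ends in a checkpoint. Indeed, the highest due level has $N_k\ge2^j$, so the foreground is $j$-clean, and all existing jobs have still larger ranks. Thus no large job has started or ended since the last checkpoint. The copy that was then the foreground has started only jobs of rank at most $j$, and the current foreground descends from it. Let $q$ count the updates since that checkpoint. There are two cases.

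*The topmost large job was in a phase of rank below $j+8$.* By (i), it ends within $256\eta2^j$ updates. So $q\le256\eta2^j$.

*There was no large job, or the topmost one was in a phase of rank at least $j+8$.* Every turn with our copy in the foreground either finds it $j$-clean, giving a checkpoint, or starts a job. So every update but the latest is busy. By (4), $q\le1+27\eta2^j+q/2$, and hence $q\le56\eta2^j$. This bound also maintains the hypothesis $q\le2^j/a$ inductively.

In both cases, the history of the foreground contains a $j$-clean state at most $258\eta2^j$ updates ago.

Now take any level $k$. If $N_k<2^{r_0}$, it is not due. Otherwise, choose $j$ with $2^{j-2}\le N_k<2^{j-1}$. Lemma 5.3 gives
$$E_k\le\delta N_k+516a\eta2^j\le\delta N_k+2064a\eta N_k\le2\delta N_k. \qquad\blacksquare$$

### 5.5 Total runtime

By Lemma 5.5(ii), the call to $\mathsf{Clean}(r_0)$ after an update takes $O(1)$ steps. A phase of rank $r_0$ also takes $O(1)$ steps, and hence so does every turn. Lemma 5.4 adds only a constant factor. The worst-case time per batch is therefore
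$$O(d+\log\min\{L,n\}).$$
With $\delta=\epsilon^2/2$, Lemma 5.5(ii) and (1) give Invariant 4.5 in the foreground.

*Proof of Theorem 1.3.* The amortized bound was shown in Section 5.2. For the worst-case bound, take $d=f$ and apply Lemma 4.2. ∎

*Proof of Theorem 1.1.* Maintain the listing of Lemma 4.1 and the cheapest neighbors once, outside the stack. Each edge update produces a batch of $O(1)$ operations. We log the batch with its lists, caps, cheapest neighbors and changes to $H$, so every copy can replay it.

Since $d=O(\alpha\log n)$, the worst-case update time is $O(\alpha\log n)$. Part (a) follows from Lemma 4.4 with $\kappa\le(1+\epsilon)\alpha$. Part (b) follows from Lemmas 4.7 and 5.5(ii). ∎

## 6 Conclusions and Future Work

We maintained an $O(\alpha)$-approximate MDS in $O(\alpha\log n)$ worst-case time, or in $O(\alpha\log^{(s)}n)$ amortized time, independently of the costs. For constant aspect ratio, the worst-case algorithm comes within a factor $1+\epsilon$ of the static ratio $\alpha+1$.

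Two gaps remain. First, is update time $O(\alpha)$ possible? In our amortized algorithm, the dependence on $n$ comes entirely from the orientation. An $O(\alpha)$-orientation maintained with $O(1)$ amortized flips and $O(\alpha)$ amortized time would remove it. In our worst-case algorithm, the main obstacle is the length of the lists in Lemma 4.1.

Second, can the leading constant 4 in Theorem 1.1(a) be reduced to 1 for unbounded $C$? Our Finish procedure recomputes the solution for all capped vertices together, which is too expensive when their costs lie on many scales.
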